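# Asymptotically one-dimensional metrics of the Gaussian free field and the minimal axioms for the Liouville quantum gravity metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gwynne and Miller characterized the Liouville quantum gravity (LQG) metric by four axioms: the length property, locality, Weyl scaling, and a coordinate change rule. We determine which of them are needed. For every $\gamma\in(0,2)$, a subset of the axioms characterizes the metric if and only if it contains the last two. The main work is to construct two new continuous length metrics of the Gaussian free field, both local and translation invariant. One obeys the coordinate change rule but not Weyl scaling. The other obeys Weyl scaling but is not tight across scales, so the analogue for metrics of Shamov's characterization of multiplicative chaos is false. The second metric exists for all Weyl exponents $\xi<2-\sqrt2$, which includes exponents at which the LQG metric is not continuous. In both metrics, every horizontal segment has finite length.

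## 1. Introduction

### 1.1. Overview

*Liouville quantum gravity* is the random geometry obtained by exponentiating a planar *Gaussian free field* (GFF) $h$. For $\gamma\in(0,2)$, its distance function was constructed in [DDDF20, DFGPS20, GM21]. The last of these papers shows that four axioms single it out up to a constant. Most later work on the metric starts from these axioms, and they are the standard way to identify a scaling limit with it.

Much less is needed for the area measure. By Shamov's theorem [Sha16], a subcritical multiplicative chaos measure is determined by its expectation and by its response to adding a function to the field. In particular, nothing has to be assumed about dilations. Gwynne and Miller point out this difference in [GM21, Section 1.2]: their proof needs, besides Weyl scaling, uniform control of the metric at different Euclidean scales. This leaves two questions.

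1. Is a translation invariant metric which obeys Weyl scaling necessarily the LQG metric?
2. Is a local length metric which obeys the coordinate change rule necessarily the LQG metric?

We show that both answers are negative, and that the two remaining axioms are redundant. To our knowledge, no example of either kind was known.

### 1.2. Setup

A metric on $\mathbf C$ is *continuous* if it induces the Euclidean topology. For such a metric $D$ and an open set $O$, the *internal metric* $D(x,y;O)$ is the infimum of the $D$-lengths of paths from $x$ to $y$ in $O$. For continuous $f$, we let $(e^{f}\cdot D)(x,y)$ be the infimum of $\int e^{f(P(t))}dt$ over paths $P$ from $x$ to $y$ parameterized by $D$-length.

A random distribution is *admissible* if it is a whole-plane GFF plus a possibly random continuous function. A *metric assignment* is a measurable map $g\mapsto D_g$ from distributions on $\mathbf C$ to continuous metrics. Given parameters $\xi$ and $Q$, the axioms of [GM21] require the following for every admissible $h$.

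**I. Length space.** Almost surely, $D_h$ is a length metric.

**II. Locality.** For each open $O$, the internal metric $D_h(\cdot,\cdot;O)$ is a.s. determined by $h|_O$.

**III. Weyl scaling.** Almost surely, $D_{h+f}=e^{\xi f}\cdot D_h$ for all continuous $f$.

**IV. Coordinate change.** For each $r>0$ and $z\in\mathbf C$, a.s. $D_h(r\cdot+z,r\cdot+z)=D_{h(r\cdot+z)+Q\log r}$.

We call the case $r=1$ of Axiom IV *translation invariance*. The parameters of $\gamma$-LQG are $Q=2/\gamma+\gamma/2$ and $\xi=\gamma/d_\gamma$, where $d_\gamma$ is the LQG dimension. They satisfy $Q>2$ and $\xi\le 2/d_2\le1/2$ [DG20]. For these parameters, there is an assignment satisfying I–IV, and any two a.s. agree on admissible fields up to a deterministic factor [GM21, Theorem 1.2]. This is the *$\gamma$-LQG metric*.

**Definition 1.1.** A metric assignment is *asymptotically one-dimensional* if for every admissible $h$:

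(a) almost surely, every bounded horizontal segment has finite $D_h$-length;

(b) $D_h(0,r)/D_h(0,ir)\to0$ in probability as $r\to0$.

If $h$ is a GFF and III and IV hold, then the law of the ratio in (b) does not depend on $r$. So an asymptotically one-dimensional assignment is not a multiple of an LQG metric, even for the GFF itself. It also violates the axiom of *tightness across scales* of [DFGPS20, GM21], which makes this ratio tight in $(0,\infty)$.

### 1.3. Main results

**Theorem 1.2.** *For every $Q>2$ there is an asymptotically one-dimensional metric assignment which satisfies Axioms I, II and IV. Moreover, there is a constant $L$ such that for admissible $h$, a.s.*
$$D_h\le D_{h+f}\le e^{L\sup f}D_h\quad\text{for all bounded continuous } f\ge0 .$$

Thus Weyl scaling cannot even be replaced by monotone and Lipschitz dependence on the field.

**Theorem 1.3.** *For every $\xi\in(0,2-\sqrt2)$ there is a translation invariant, asymptotically one-dimensional metric assignment which satisfies Axioms I, II and III.*

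This range contains all the values $\gamma/d_\gamma$ and extends beyond the critical value $2/d_2\approx0.41$. Above that value, the LQG metric has points at infinite distance from all others [DG23a, DG23b]. Theorem 1.3 shows that Weyl scaling does not force such points to exist.

**Theorem 1.4.** *Axiom III implies Axioms I and II.*

Together with [GM21, Theorem 1.2], these results give the following.

**Corollary 1.5.** *Let $\gamma\in(0,2)$. A subset of Axioms I–IV characterizes the $\gamma$-LQG metric up to a constant if and only if it contains III and IV. Axiom IV cannot be weakened to translation invariance.*

Our metrics are subsequential limits, and we do not claim that they are unique. They are not rotation invariant. We do not decide whether III, or the dilations in IV, can be dropped once rotation invariance is added as an axiom.

### 1.4. Relationship to other work

*1.4.1. Anisotropic first passage percolation.* It is explained in [GM21, Remark 1.6] that charging vertical motion a fixed multiple of the horizontal price changes the limit of Liouville first passage percolation only by a constant. We let this multiple diverge, at a rate for which the anisotropy survives up to scale one.

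*1.4.2. Diffusions on fractals.* The closest precedent is the asymptotically one-dimensional diffusion on the Sierpiński gasket of Hattori, Hattori and Watanabe [HHW94]; see also [HY19]. The name, and the idea of tuning a diverging microscopic anisotropy, come from there. That construction uses an explicit finite-dimensional renormalization map, which is not available here.

*1.4.3. Techniques.* Cutting off at a fixed quantum size is familiar from Liouville graph distance [DD20] and from the subdivisions of [GHPR20]. Chaos on all lines at once was studied by Falconer and Jin [FJ19]; we prove the estimate we need in Section 3. Bounding the influence of small scales by the length of a geodesic in small balls is an idea used in [DDDF20]. Our compactness argument is a simple instance of the principle in [DMN92].

### 1.5. Outline

We charge a path $\int\rho\,(|dx|+\Lambda|dy|)$, where $\rho$ is an approximate chaos density. Its cutoff is at a fixed Euclidean size for Theorem 1.3 and at a fixed quantum size for Theorem 1.2. Section 2 defines both densities so that they can be treated together. Section 3 bounds the cost of all horizontal segments.

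In Section 4 we choose $\Lambda$ so that crossing the unit square vertically has a large but fixed median cost. A vertical crossing gains at every scale by moving sideways to places where the field is low. Read backwards, this says that vertical motion is very expensive at small scales.

The main difficulty is that horizontal distances could vanish in the limit, through small gains made at infinitely many scales. We rule this out in Section 5. The price of vertical motion confines a horizontal crossing to very thin strips, which makes the gains summable. We pass to the limit in Section 6. Section 7 proves Theorem 1.4 and is independent of Sections 3–6.

## 2. Preliminaries

We identify $\mathbf C$ with $\mathbf R^2$, put $U=[0,1]^2$, and write $\|\cdot\|_p$ for the $L^p$ norm of a random variable.

### 2.1. White noise decomposition

Let $\kappa,\theta\ge0$ be smooth radial functions supported in $B(0,1/8)$, with $\int\kappa^2=\int\theta=1$. Put $\theta_t=t^{-2}\theta(\cdot/t)$. For a white noise $W$ on $\mathbf C\times(0,\infty)$, let
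$$\Phi_{r,s}(z)=\int_r^s\!\!\int\kappa\Big(\frac{z-z'}u\Big)u^{-3/2}\,W(dz',du),\qquad \Phi=\Phi_{0,1},\qquad X_t=\Phi*\theta_t .$$
Then
$$\operatorname{Cov}(\Phi_{r,s}(z),\Phi_{r,s}(z'))=\int_r^s(\kappa*\kappa)\Big(\frac{z-z'}u\Big)\frac{du}u. \tag{2.1}$$
The field $\Phi_{0,r}(r\cdot)$ has the law of $\Phi$ and is independent of $\Phi_{r,1}$.

By (2.1), $\Phi_{0,\infty}$ is a whole-plane GFF modulo constants, and $\Phi_{1,\infty}$ is smooth modulo constants. Hence, on an enlarged probability space, every admissible field is $\Phi$ plus a continuous function.

We use two standard consequences of (2.1) and the Dudley and Borell–TIS inequalities.

**(G1)** Let $r\le s\le1$. Let $Y$ be $\Phi_{r,s}$, or $\Phi_{r,s}*\theta_t$ with $t\le r$, or (with $s=1$) $X_t$ with $t\in[r/2,r]$. Then $\operatorname{Var}Y=\log(s/r)+O(1)$, and $r\sup_{B(z,r)}|\nabla Y|$ has uniformly Gaussian tails. By Hölder's inequality and a covering argument, for fixed $p,\delta>0$,
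$$\mathbf E\sup_U e^{pY}=O(r^{-2-p^2/2-\delta}).$$

**(G2)** On a fixed bounded set, $|\Phi_{r,1}|$ and $\sup_{t\in[r/2,1]}|X_t|$ are at most $(2+\delta)\log(1/r)$ outside an event of probability $O(r^{\delta})$, for each fixed $\delta>0$.

Call a distribution $g$ *tame* if $|g*\theta_t|\le(2+o(1))\log(1/t)$ locally uniformly as $t\to0$. By (G2), $\Phi$ is a.s. tame.

### 2.2. Setup and notation for the proofs

Fix
$$\beta\in(0,2-\sqrt2),\qquad Q=\frac1\beta+\frac\beta2,\qquad \tau\in\{0,1\}.$$
As $\beta$ varies, $Q$ takes every value in $(2,\infty)$. For Theorem 1.2 we take $\tau=1$ and the $\beta$ which gives the prescribed $Q$. For Theorem 1.3 we take $\tau=0$ and $\beta=\xi$.

Fix $K\ge2$ with $K(Q-2)>2$, and put $L=K+\beta$. Let $K'=\beta$ if $\tau=1$ and $K'=K$ if $\tau=0$. Define
$$\chi(v)=\frac1{e^{K'v}+e^{-Kv}}\le1,\qquad F_a(t,x)=t^{\beta^2/2}e^{\beta x}\chi(a+Q\log t+\tau x).$$
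For tame $g$, $a\in\mathbf R$ and $w\in(0,1]$, define
$$\rho_{a,w}[g](z)=\int_0^wF_a\big(t,g*\theta_t(z)\big)\frac{dt}t,\qquad \rho_a[g]=\rho_{a,1}[g].$$
We call $a$ the *depth* of the cutoff. The bound $\chi(v)\le e^{Kv}$ and the choice of $K$ show that these densities are continuous and positive. We omit $[g]$ when $g=\Phi$.

We have
$$0\le\partial_x\log F_a\le L,\qquad|\partial_a\log F_a|\le K,\qquad|t\,\partial_t\log F_a|\le 1+KQ. \tag{2.2}$$

As $a\to\infty$, the function $e^{K'a}F_a(t,g*\theta_t)$ increases to $1/t$ if $\tau=1$, and to $t^{\beta^2/2-KQ}e^{\beta g*\theta_t}$ if $\tau=0$. The latter is at least $1/t$ for small $t$. So $e^{K'a}\rho_{a,w}[g]\to\infty$ locally uniformly, while $e^{K'a}(\rho_a[g]-\rho_{a,w}[g])$ stays locally bounded. Hence, for each $w$,
$$\rho_{a,w}[g]/\rho_a[g]\to1\quad\text{locally uniformly as }a\to\infty. \tag{2.3}$$

Let
$$\rho^r_{a,w}(z)=\rho_{a,w}[\Phi_{0,r}(r\cdot)](z/r),\qquad\rho_a^r=\rho^r_{a,1}.$$
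This is a copy of $\rho_{a,w}$ shrunk by the factor $r$. It is stationary and independent of $\Phi_{r,1}$. Its restrictions to sets at mutual distance at least $r/2$ are independent.

Note that $F_a(rt,x+b)=r^{\beta^2/2}e^{\beta b}F_{a+Q\log r+\tau b}(t,x)$. So if $|\Phi_{r,1}-b|\le\epsilon$ on $B(z,rw)$, then by (2.2),
$$e^{-L\epsilon}\le\frac{\rho_{a,rw}(z)}{r^{\beta^2/2}e^{\beta b}\,\rho^r_{a+Q\log r+\tau b,\,w}(z)}\le e^{L\epsilon}. \tag{2.4}$$
If instead $\Phi_{r,1}\le b$ on $B(z,rw)$, this ratio is at most $1$.

Given $\Lambda\ge1$, the *$\rho$-cost* of a rectifiable path is $\int\rho\,(|dx|+\Lambda|dy|)$. A crossing of a rectangle always stays in that rectangle. Constants $c,C>0$ may change from line to line. They never depend on $\Lambda$ or on a depth.

**Lemma 2.1.** *For each $N$ there is $C$ such that the following holds for $r\le1/2$, outside an event of probability $O(r^N)$. On $[-1,1]^2$ and for all $a$, the densities $\rho_a$, $\rho_{a,r}$ and $\rho^r_a$ are within a factor $r^{-C}$ of each other.*

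*Proof.* Work on the event of (G2) for $[-2,2]^2$ with $\delta=N$. By (2.2), the values $F_a(t,X_t(z))$ for $t\in[r/2,1]$ are within a factor $r^{-C}$ of each other. This compares $\rho_a$ with $\rho_{a,r}$. To compare $\rho_{a,r}$ with $\rho^r_a$, use (2.4) with $b=0$, and then (2.2) to change the depth. ∎

Let $B$ be a standard Brownian motion, let $\mu=Q-\tau\beta>1$, and put $\bar\chi(a,s)=\mathbf E\chi(a-\mu s+\tau B_s)$. Since $\log\chi$ is Lipschitz, for $v=s+O(1)$ we have
$$\mathbf E\chi(a-Qs+\tau\beta v+\tau B_v)\asymp\bar\chi(a,s). \tag{2.5}$$

**Lemma 2.2.** *We have $\mathbf E\rho_a(0)\asymp\int_0^\infty\bar\chi(a,s)\,ds$. This is at most $C\min(1,e^a)$ for all $a$, and at least $c$ for $a\ge0$.*

*Proof.* The first claim follows from the Cameron–Martin formula and (2.5), with $s=\log(1/t)$. The expected occupation density of $a-\mu s+\tau B_s$ at $y$ is $1/\mu$ for $y<a$, and at most $e^{-2(y-a)}$ for $y>a$. Integrate this against $\chi$, which is integrable and satisfies $\chi(y)\le e^y$. ∎

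## 3. Horizontal segments

In this section we bound the cost of all horizontal segments at once, uniformly in the depth. Let $\Gamma_a(R)$ be the largest $\rho_a$-cost of a horizontal segment in $U$ of length at most $R$.

**Proposition 3.1.** *For all $a\in\mathbf R$ and $R\le1$, we have $\|\Gamma_a(R)\|_2\le CR^c$.*

We first treat a single value of $t\in(0,1]$, with constants independent of $t$. Let $n=\lfloor\log_2(1/t)\rfloor$. Put $Z_j=\Phi_{2^{-j},1}*\theta_t$ for $0\le j\le n$, and $Z_{n+1}=X_t$. The increments $Y_j=Z_{j+1}-Z_j$ are independent and have bounded variance. The range of dependence of $Y_j$ is at most $2^{-j-1}$. Define
$$\sigma_j=e^{\beta Z_j-\frac{\beta^2}2\operatorname{Var}Z_j},\qquad \zeta_j=1+\sup_UZ_j^2,$$
$$m_j=2^{-j}\zeta_j^2\sup_U\sigma_j,\qquad G_j=\sup_{y\in[0,1]}\int_0^1\sigma_j(x,y)\,dx .$$
By (G1), $\|\sup_U\sigma_j\|_{2/\beta}\le2^{j(2\beta-\beta^2/2+o(1))}$. Since $\beta<2-\sqrt2$, we have $2\beta-\beta^2/2<1$. The moments of $\zeta_j$ grow polynomially in $j$, so Hölder's inequality gives
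$$\|m_j\|_2\le C2^{-cj}. \tag{3.1}$$

Let $P>0$ be a bounded function with $K$-Lipschitz logarithm. By the Cameron–Martin formula,
$$N_j:=\mathbf E[\sigma_{n+1}P(Z_{n+1})\mid Y_0,\dots,Y_{j-1}]=\sigma_jP_j(Z_j),$$
where $P_j(x)=\mathbf EP(x+\beta v_j+B_{v_j})$ and $v_j=\operatorname{Var}(Z_{n+1}-Z_j)$. Each $\log P_j$ is $K$-Lipschitz, and $P_{j+1}\le CP_j$. Put
$$p_j=\sup_x\frac{P_j(x)}{1+x^2},\qquad\Delta_j=\sup_{(x,y)\in U}\Big|\int_0^x(N_{j+1}-N_j)(x',y)\,dx'\Big| .$$

**Lemma 3.2.** *For $0\le j\le n$, we have $\|\Delta_j\|_2\le Cp_j2^{-cj}$.*

*Proof.* Condition on $Y_0,\dots,Y_{j-1}$, and fix $(x,y)\in U$ and $q\ge2$. Cut $[0,x]$ at the multiples of $2^{-j}$. The integrals of $N_{j+1}-N_j$ over the resulting intervals are centered. Those of even index are independent, and so are those of odd index.

Since $N_{j+1}\le Ce^{L|Y_j|}N_j$, the integral over an interval $I$ has conditional $L^q$ norm at most $C_qp_j\zeta_j\int_I\sigma_j$. By the Marcinkiewicz–Zygmund and Minkowski inequalities, the whole integral has conditional $L^q$ norm at most $C_qp_j(m_jG_j)^{1/2}$. Its maximum over a grid of mesh $2^{-4j}$ therefore has $L^2$ norm at most
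$$C_q\,p_j\,2^{8j/q}\big(\|m_j\|_2\|G_j\|_2\big)^{1/2}.$$

For $i\in\{j,j+1\}$, the Lipschitz constant of $(x,y)\mapsto\int_0^xN_i$ is at most $Cp_j\zeta_i\sup_U\sigma_i\,(1+\sup_U|\nabla Z_i|)$. This has $L^2$ norm at most $Cp_j2^{3j}$. So passing from the grid to $U$ adds at most $Cp_j2^{-j}$. Taking $q$ large and using (3.1), we get
$$\|\Delta_j\|_2\le Cp_j2^{-cj}(1+\|G_j\|_2).$$

Apply this first with $P=1$. In that case $p_j=1$ and $G_{j+1}\le G_j+\Delta_j$. As $G_0=1$, it follows that $\|G_j\|_2\le C$ for all $j$. The lemma then follows for general $P$. ∎

*Proof of Proposition 3.1.* We may assume that $R=2^{-k}$. Take $P(x)=\chi(a+Q\log t+\tau x)$, so that $F_a(t,X_t)\le CN_{n+1}$. Consider the largest integral of $N_{n+1}$ over a horizontal segment of length $R$ in $U$.

If $n<k$, it is at most $2^{n+1-k}m_{n+1}$. By (3.1), these values of $t$ contribute at most $C2^{-ck}$ to $\|\Gamma_a(R)\|_2$.

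If $n\ge k$, it is at most $p_km_k+2\sum_{j=k}^n\Delta_j$. By Lemma 3.2, these values of $t$ contribute at most
$$C\sum_{j\ge k}2^{-cj}\int_0^{2^{-j}}p_j(t)\frac{dt}t .$$
It remains to bound the last integral by a constant. We have $p_j\le C\sum_{x\in\mathbf Z}P_j(x)/(1+x^2)$. With $s=\log(2^{-j}/t)$, (2.5) gives $P_j(x)\le C\bar\chi(a-Qj\log2+\tau x,s)$. The bound now follows from Lemma 2.2. ∎

## 4. Vertical crossings

We now choose the anisotropy. For a rectangle $\mathcal R$, let $V_a(\mathcal R)$ be the least $\rho_a$-cost of a vertical crossing. Let $\omega_a(u)$ be the supremum, over points of $U$ at distance at most $u$, of the least $\rho_a$-cost of a path joining them in $U$.

**Proposition 4.1.** *There is a constant $C_1$, and for each $A\ge0$ a value $\Lambda=\Lambda(A)\ge1$, such that the following hold.*

*(i) For all integers $J\ge C_1$ and all $a\in[0,A-C_1\log J]$,*
$$\mathbf P\big[V_a([0,1]\times[0,1/J])\le J\big]\le1/J .$$

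*(ii) For all $u\in(0,1)$, we have $\mathbf P[\omega_A(u)>u^c]\le Cu^c$.*

Let $v(a)$ be the smallest median of $V_a(U)$. By (2.2), $\log v$ is $K$-Lipschitz in $a$. The next lemma expresses the gain from moving sideways.

**Lemma 4.2.** *There are $\ell,a_0,C_0>0$, independent of $\Lambda$, such that $v(a)\le\frac14v(a-\ell)+C_0$ for all $a\ge a_0$.*

*Proof.* Let $M$ be a large integer, and put $r=1/M$, $\ell=Q\log M$ and $\delta=\beta^2/(4L)$. Divide $U$ into $M$ rows of $M$ squares.

Call a square *low* if $\Phi_{r,1}\le\delta\log M$ on its $r$-neighborhood. On a low square, the one-sided form of (2.4) and (2.2) give $\rho_{a,r}\le M^{-\beta^2/4}\rho^r_{a-\ell}$. Call a square *cheap* if it has a vertical crossing of $\rho^r_{a-\ell}$-cost at most $r\,v(a-\ell)$. Each square is cheap with probability at least $1/2$.

We claim that every row contains a low cheap square with probability tending to $1$ as $M\to\infty$, uniformly in $a$ and $\Lambda$. Fix an integer $q>8/\delta^2$. In each row choose $q$ runs of $2\lceil(\log M)^2\rceil$ consecutive squares, whose $r$-neighborhoods are at mutual distance at least $1/(2q)$.

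The restrictions of $\Phi_{r,1/q}$ to these neighborhoods are independent. By (G1), each exceeds $\frac\delta2\log M$ somewhere with probability at most $M^{-\delta^2/8+o(1)}$. Also, $\Phi_{1/q,1}\le\frac\delta2\log M$ near $U$ with probability tending to $1$. So, with probability tending to $1$, every row has a run of low squares. Given $\Phi_{r,1}$, alternate squares of this run are cheap independently. Since $M2^{-(\log M)^2}\to0$, the claim follows.

Fix $M$ such that this probability is at least $9/10$ and $M^{-\beta^2/4}\le1/8$. By (2.3), for $a\ge a_0$ we have $\rho_a\le2\rho_{a,r}$ on $U$ with probability at least $9/10$. On both events, the $M$ chosen crossings have total $\rho_a$-cost at most $v(a-\ell)/4$.

Join these crossings along the horizontal lines between the rows. By Lemma 2.2, for a suitable $C_0$ these lines have total cost at most $C_0$ with probability at least $9/10$. ∎

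*Proof of Proposition 4.1.* Let $v_0=2\max(C_0,\sup_a\mathbf E\rho_a(0))$. When $\Lambda=1$, Markov's inequality for a vertical segment gives $v(A)\le v_0$. Moreover, $v(A)$ is continuous in $\Lambda$ and tends to infinity with $\Lambda$. Choose $\Lambda(A)$ so that
$$v(A)=v_0 .$$
If $a\ge a_0$ and $v(a)\ge2C_0$, then Lemma 4.2 gives $v(a-\ell)\ge2v(a)$. Iterating, and using that $\log v$ is Lipschitz, we obtain
$$v(a)\ge ce^{c(A-a)}\quad\text{for }0\le a\le A. \tag{4.1}$$

(i) Suppose that the bound fails, and put $r=J^{-2}$. Divide $U$ into $J^3$ rows, each made of $J^2$ rectangles of size $r\times(r/J)$. Each rectangle has a vertical crossing of $\rho^r_a$-cost at most $rJ$ with probability greater than $1/J$. Alternate rectangles in a row are independent. So every row contains such a crossing, outside an event of probability $J^3e^{-J/2}$.

We convert these costs to $\rho_a$-costs by Lemma 2.1 with $N=1$. We then join the crossings along the lines between the rows, whose total expected cost is at most $CJ^3$. For large $J$ this gives $v(a)\le J^{C}$, with $C$ independent of $C_1$. On the other hand, (4.1) gives $v(a)\ge cJ^{cC_1}$. This is a contradiction if $C_1$ is large.

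(ii) Let $p$ be a large integer, $R=2^{-k}$ and $r=R^2$. With probability at least $1/2$, a square of side $r$ has a vertical crossing of $\rho^r_A$-cost at most $rv_0$. In that case, at least half of its rows of height $R^p$ can be crossed at cost at most $2v_0R^p$. By stationarity, a given $r\times R^p$ rectangle has such a crossing with probability at least $1/4$.

Tile $U$ by $R\times R^p$ rectangles. Each tile contains $1/(2R)$ independent $r\times R^p$ rectangles. Choose $p$ large compared with the exponent in Lemma 2.1 for $N=1$. Then, outside an event of probability $O(R)$, every tile has a vertical crossing of $\rho_A$-cost at most $R$. By Proposition 3.1, we also have $\Gamma_A(R)\le R^c$ outside an event of probability $O(R^c)$.

Suppose that both statements hold for all $k\ge k_0$. This has probability $1-O(2^{-ck_0})$. Then any two points $(x,jR^p)$ and $(x,(j+1)R^p)$ of $U$ are joined at cost at most $3R^c$, using one tile crossing and two horizontal segments. Expanding vertical coordinates in base $2^p$ gives $\omega_A(2^{-pk_0})\le C2^{-ck_0}$. ∎

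From now on $\Lambda=\Lambda(A)$.

## 5. Horizontal crossings

This section contains the lower bound which keeps the limit from degenerating. Throughout, $M$ is a power of two, and
$$w=M^{-1},\qquad s=M^{-25}.$$

**Proposition 5.1.** *For each $\delta>0$ there are $c_\delta>0$ and $M_\delta$ with the following property. For each $M\ge M_\delta$ there is $a_M$ such that, if $a_M\le a\le A-a_M$, then with probability at least $1-\delta$ every path from $0$ to the boundary of $[-\frac12,\frac12]\times[-s,s]$ has $\rho_a$-cost at least $c_\delta$.*

We will deduce this from the fact that a straight segment is almost optimal in a thin rectangle. Let $\mathcal R=[0,w]\times[-s,s]$. For the density $\rho_{a,w}$, let $G$ be the cost of $[0,w]\times\{0\}$, and let $H\le G$ be the least cost of a horizontal crossing of $\mathcal R$. For a constant $C_2$ to be chosen, put
$$\eta(M)=\sup_{a\le A-C_2\log M}\frac{\mathbf E[G-H]}{w}.$$

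**Lemma 5.2.** *If $C_2$ is large enough, then $\eta(M)\le CM^{-1/2}$, uniformly in $A$.*

*Proof of Proposition 5.1 assuming Lemma 5.2.* We first show that $\int_0^{1/2}\rho_a(x,0)\,dx$ is bounded below in probability, uniformly in $a\ge0$. For small dyadic $r$, the integral of $\rho_a^r$ is a sum of $1/(2r)$ one-dependent terms. By Lemma 2.2 and Proposition 3.1, each has mean at least $cr$ and $L^2$ norm at most $Cr$. By Chebyshev's inequality and Lemma 2.1, the integral of $\rho_a$ is thus at least $cr^C$ with probability $1-O(r)$. Choose $c_\delta\le1$ so that it is at least $4c_\delta$ with probability at least $1-\delta/10$.

Stop the path when it reaches the boundary. If it ends on the right side, it crosses $M/2$ consecutive translates of $\mathcal R$. Its cost is then at least $\int_0^{1/2}\rho_{a,w}(x,0)\,dx$ minus a non-negative error of mean at most $\eta(M)/2$. For large $M$, the error is at most $c_\delta$ with probability at least $1-\delta/10$. For large $a_M$, (2.3) gives $\rho_{a,w}\ge\rho_a/2$ on the segment with probability at least $1-\delta/10$. On these events the cost is at least $c_\delta$. The left side is treated in the same way.

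A path which ends on the top or bottom crosses one of two $1\times s$ rectangles vertically. This case is covered by Proposition 4.1(i) with $J=1/s$. ∎

*Proof of Lemma 5.2.* By Lemma 2.2, $\eta\le C$, and $\eta(M)\to0$ as $M\to\infty$ for fixed $A$. It therefore suffices to prove that, for $M$ larger than a constant,
$$\eta(M)\le\eta(2M)+CM^{-1/2}. \tag{5.1}$$
Fix $a\le A-C_2\log M$. If $a\le-\log M$, then $\mathbf EG\le Cw/M$ by Lemma 2.2. So assume that $a>-\log M$, and put
$$r=M^{-20},\qquad w'=r(2M)^{-1},\qquad s'=r(2M)^{-25}.$$

*Step 1. Confinement.* By Lemma 2.1 and (2.2), there is a constant $C'$ such that $\rho_{a,w}\ge M^{-C'}\rho_{a\vee0}$ on $\mathcal R$ with probability $1-O(M^{-10})$. Fix an integer $p\ge C'+100$, and set $J=M^p$ and $C_2=C_1p+1$. Then $1/J\le s'/2$ and $a\vee0\le A-C_1\log J$.

A path in $\mathcal R$ whose vertical extent exceeds $s'$ crosses one of the strips $[0,1]\times[y,y+1/J]$ with $y\in\frac{s'}2\mathbf Z\cap[-s,s]$. There are $O(M^{20})$ such strips, and Proposition 4.1(i) applies to each. Hence the event $\mathcal E$ that all of the following hold has probability $1-O(M^{-10})$:

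- every path in $\mathcal R$ with vertical extent greater than $s'$ has $\rho_{a,w}$-cost at least $M^{10}$;
- $G<M^{10}$;
- $|\nabla\Phi_{r,1}|\le M^{1/2}/r$ on $[-2,2]^2$.

Here we used Markov's inequality and (G1) for the last two items. By Proposition 3.1,
$$\mathbf E[G\mathbf 1_{\mathcal E^c}]\le CM^{-5}. \tag{5.2}$$
On $\mathcal E$, an optimal crossing of $\mathcal R$ lies in $\mathbf R\times[y-s',y+s']$ for some $y$ in the set $\mathcal Y=s'\mathbf Z\cap[-s,s]$.

*Step 2. The smooth part of the density.* Let $\tilde\rho=\rho_{a,w}-\rho_{a,w'}$, and put
$$\mathcal L=\int_0^w\Big(\tilde\rho(x,0)-\min_{|y|\le s}\tilde\rho(x,y)\Big)dx .$$
For $t\in[w',w]$ we have $s/t\le2M^{-4}$. By (G1), the oscillation of $X_t$ on $\{x\}\times[-s,s]$ exceeds $1/M$ with probability at most $Ce^{-cM^6}$. When it does not, $F_a(t,X_t)$ varies on this segment by a factor at most $e^{L/M}$. Since $\|F_a(t,X_t)\|_2\le M^C$ and $\mathbf E\tilde\rho\le C$, we obtain
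$$\mathbf E\mathcal L\le Cw/M. \tag{5.3}$$

*Step 3. The rough part of the density.* Divide $[0,w]$ into $2/r$ intervals $I_l$ of length $w'$. Let $b_l$ be the value of $\Phi_{r,1}$ at the left endpoint of $I_l\times\{0\}$, and put
$$\lambda_l=r^{\beta^2/2}e^{\beta b_l},\qquad a_l=a+Q\log r+\tau b_l .$$
Then $\mathbf E\lambda_l=1$ and $\mathbf E\lambda_l^2=r^{-\beta^2}\le M^{10}$. By (2.4), on $\mathcal E$ we have
$$\rho_{a,w'}=e^{O(M^{-1/2})}\,\lambda_l\,\rho^r_{a_l,1/(2M)}\quad\text{on }I_l\times[-s,s]. \tag{5.4}$$

For the density $\rho^r_{a_l,1/(2M)}$, let $G_l$ be the cost of $I_l\times\{0\}$. Let $H_l(y)$ be the least cost of a horizontal crossing of $I_l\times[y-s',y+s']$. Put
$$\hat G=\sum_l\lambda_lG_l,\qquad T_y=\sum_l\lambda_lH_l(y),\qquad T=\min_{y\in\mathcal Y}T_y\le\hat G .$$

Write $\mathbf E'$ for conditional expectation given $\Phi_{r,1}$. Conditionally, $G_l/r$ and $H_l(y)/r$ have the laws of $G$ and $H$ with parameters $(2M,a_l)$. Thus $\mathbf E'[G_l-H_l(y)]$ does not depend on $y$. It is at most $w'\eta(2M)$ if $a_l\le A-C_2\log(2M)$, and at most $Cw'$ in any case.

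The condition on $a_l$ can fail only if $\tau b_l>Q\log(1/r)-C_2\log2$. Under the law weighted by $\lambda_l$, the variable $b_l$ is Gaussian with mean $\beta\log(1/r)$ and variance $\log(1/r)$. As $Q-\beta>1$, failure has weighted probability $O(M^{-10})$. Therefore
$$\mathbf E[\hat G-T_0]\le w\eta(2M)+CwM^{-10}. \tag{5.5}$$

We next show that little is gained by optimizing over $y$. For a non-negative variable $Z$ and $u\ge0$, the inequality $e^{-x}\le1-x+x^2/2$ gives $\mathbf Ee^{u(\mathbf EZ-Z)}\le e^{u^2\mathbf EZ^2/2}$, as in [Mau03]. For fixed $y$, the variables $H_l(y)$ with $l$ in one residue class modulo $4M$ are conditionally independent. By Proposition 3.1, $\mathbf E'H_l(y)^2\le Cr^2$. Hölder's inequality over the residue classes now gives
$$\mathbf E'e^{u(\mathbf E'T_y-T_y)}\le e^{u^2\Sigma^2/2},\qquad\text{where }\ \Sigma^2=CMr^2\sum_l\lambda_l^2 .$$
We have $\mathbf E\Sigma^2\le CM^{-9}$ and $|\mathcal Y|\le CM^{20}$. The maximal inequality for sub-Gaussian variables yields
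$$\mathbf E[T_0-T]\le\mathbf E\sqrt{2\Sigma^2\log|\mathcal Y|}\le CM^{-4}. \tag{5.6}$$

*Step 4. Conclusion.* On $\mathcal E$, Step 1 and (5.4) give, with $\epsilon=CM^{-1/2}$,
$$H\ge\int_0^w\min_{|y|\le s}\tilde\rho(x,y)\,dx+e^{-\epsilon}T,\qquad G\le\int_0^w\tilde\rho(x,0)\,dx+e^{\epsilon}\hat G .$$
Hence
$$G-H\le G\mathbf 1_{\mathcal E^c}+\mathcal L+(\hat G-T)+C\epsilon\hat G,$$
and every term on the right is non-negative. Since $\mathbf E\hat G\le Cw$, the bounds (5.2), (5.3), (5.5) and (5.6) imply (5.1). ∎

## 6. The limiting metric

In this section we prove Theorems 1.2 and 1.3. For tame $g$ and a closed square $S$, let $d^A_{g,S}(x,y)$ be the least $\rho_A[g]$-cost of a path from $x$ to $y$ in $S$, with $\Lambda=\Lambda(A)$. Let $S_m=[-m,m]^2$ for $m\in\mathbf N$.

### 6.1. Convergence along a subsequence

**Proposition 6.1.** *There is a deterministic sequence $A_n\to\infty$ such that a.s., for every $m$ and every continuous $f$, the metrics $d^{A_n}_{\Phi+f,S_m}$ converge uniformly to a limit which is positive off the diagonal.*

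The following lemma ensures that no extra randomness appears in the limit.

**Lemma 6.2.** *Fix $m$, a continuous $f$, points $x,y\in S_m$, and $T>0$. The variables $\Xi_A=T\wedge d^A_{\Phi+f,S_m}(x,y)$, $A\ge0$, form a relatively compact subset of $L^2$.*

*Proof.* Constants may depend on $m$, $f$ and $T$. By (2.2), $\mathbf E[\Xi_A\mid\Phi_{r,1}]$ is a bounded function of $\Phi_{r,1}|_{S_{m+1}}$ which is $LT$-Lipschitz for the supremum norm. By Arzelà–Ascoli and bounded convergence, these conditional expectations are relatively compact in $L^2$ for each fixed $r$. It thus suffices to show that for $r\le1/4$,
$$\mathbf E\operatorname{Var}(\Xi_A\mid\Phi_{r,1})\le Cr^c. \tag{6.1}$$

We may restrict the integral defining the density to $t\ge\epsilon$, provided that the bound is uniform in $\epsilon$. After this restriction, $\Xi_A$ is Lipschitz for the Cameron–Martin norm. It is therefore a.s. differentiable in Cameron–Martin directions, and the Gaussian Poincaré inequality applies [Bog98, Sections 5.5 and 5.11]. The gradient vanishes a.s. on $\{\Xi_A=T\}$.

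On $\{\Xi_A<T\}$, let $\mathfrak m$ be the cost measure along an optimal path. Its mass is at most $T$. By optimality, it gives mass at most $\omega(2u)$ to any ball of radius $u$, where $\omega$ is the modulus of continuity of $d^A_{\Phi+f,S_m}$.

When the field is perturbed in a direction $\psi$, the cost of this path has derivative $\int\psi\,d\nu$, where
$$\nu=\iint\theta_t(\cdot-z)\,\pi_z(dt)\,\mathfrak m(dz).$$
By (2.2), each $\pi_z$ is a positive measure of mass at most $L$. The perturbed cost bounds the perturbed distance from above, with equality before the perturbation. So $\int\psi\,d\nu$ is also the derivative of $\Xi_A$.

Suppose that $u\le1/4$ and $|z-z'|\ge\sqrt u$. Then $\theta_t(\cdot-z)$ charges $B(z',u)$ only if $t\ge\sqrt u/2$, and in that case it gives it mass at most $Cu$. Hence
$$\nu(B(z',u))\le C\big(T\wedge\omega(2\sqrt u)\big)+Cu .$$
By (2.1), the squared norm of the gradient with respect to the noise at scales below $r$ is at most
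$$\nu(\mathbf C)\int_0^r\sup_{z'}\nu(B(z',u))\frac{du}u .$$
By Proposition 4.1(ii), applied to the unit squares of $S_m$, and by (2.2), its expectation is at most $Cr^c$. This proves (6.1). ∎

*Proof of Proposition 6.1.* Apply Lemma 6.2 and a diagonal argument, over all integers $m,T$, rational points $x,y$, and polynomials $f$ with rational coefficients. By Proposition 4.1(ii), the metrics are tight and equicontinuous in probability. So along a subsequence they converge uniformly in probability, and along a further subsequence $(A_n)$ they converge uniformly a.s. By (2.2), the convergence extends to all continuous $f$ at once. The limits for different $f$ are bi-Lipschitz equivalent on $S_m$.

In particular, the zero set of the limit, a closed subset of $S_m^2$, does not depend on $f$. Taking $f=-\Phi_{r,1}$ shows that it is determined by the noise at scales below $r$, for every $r$. By Kolmogorov's zero–one law it is deterministic.

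Suppose that it contains a pair $(x,y)$ with $z=y-x\ne0$. By stationarity and the triangle inequality, for each $j\in\mathbf N$ the least $\rho_{A_n}$-cost of a path from $0$ to $jz$ tends to $0$ in probability. Take $|jz|>1$. Since $\rho_{A_n}\ge e^{-Ka_M}\rho_{A_n-a_M}$, this contradicts Proposition 5.1 with $\delta=1/2$. ∎

### 6.2. Verification of the axioms

Call a distribution $g$ *good* if it is tame and, for each $m$, the metrics $d^{A_n}_{g,S_m}$ converge uniformly to a limit $d_{g,m}$ which is positive off the diagonal. This is a Borel condition. By Proposition 6.1, if $h$ is admissible, then a.s. $h+f$ is good for all continuous $f$. We define
$$D_g=\inf_m d_{g,m}$$
for good $g$, and let $D_g$ be the Euclidean metric otherwise.

**Lemma 6.3.** *For good $g$, $D_g$ is a continuous length metric. If $z$ is interior to a square $S$, then $D_g(x,y)=\lim_nd^{A_n}_{g,S}(x,y)$ for all $x,y$ in a neighborhood of $z$.*

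*Proof.* Choose $m$ with $S\subseteq S_m$. For $x\in S$, the $d^{A_n}_{g,S_{m'}}$-distance from $x$ to $\partial S$ does not depend on $m'\ge m$. For $x$ near $z$, its limit is at least some $\epsilon>0$. If also $d_{g,m}(x,y)<\epsilon$, then for large $n$ and all $m'\ge m$, optimal paths from $x$ to $y$ stay in $S$. This gives the local description.

The same argument gives $D_g(z,y)\ge\epsilon\wedge d_{g,m}(z,y)$ for $y\in S$, and $D_g(z,y)\ge\epsilon$ for $y\notin S$. So $D_g$ induces the Euclidean topology.

Each $d_{g,m}$ is a length metric, being a uniform limit of length metrics on a compact space. Since $D_g\le d_{g,m}$, the infimum of the $D_g$-lengths of paths from $x$ to $y$ is at most $\inf_md_{g,m}(x,y)=D_g(x,y)$. ∎

*Proof of Theorems 1.2 and 1.3.* *Step 1. The axioms.* Axiom I is contained in Lemma 6.3.

Applying that lemma to small squares gives a comparison principle. Let $g,g'$ be good and let $\varphi(z)=rz+z_0$. Suppose that, for a continuous function $u$,
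$$\frac{\rho_A[g'](z)}{r\,\rho_A[g](\varphi(z))}\to e^{u(z)}\quad\text{as }A\to\infty,$$
locally uniformly on an open set $O$. Then the $D_{g'}$-length of any path $P$ in $O$ is the integral of $e^{u\circ P}$ against the $D_g$-length of $\varphi\circ P$. By (2.3), the hypothesis may be checked with densities truncated at any fixed small scales. We use the principle four times.

- If $g=g'$ on $O$, it applies with $\varphi$ the identity and $u=0$. So on good distributions, the Borel map $g\mapsto D_g(\cdot,\cdot;O)$ depends only on $g|_O$. By Lusin's separation theorem it is a Borel function of $g|_O$. This is Axiom II.
- If $g'=g(\cdot+z_0)$, it applies with $r=1$ and $u=0$. This is translation invariance.
- If $\tau=0$, then $F_a(t,x+b)=e^{\beta b}F_a(t,x)$. So it applies to $g'=g+f$ with $\varphi$ the identity and $u=\beta f$. This is Axiom III with $\xi=\beta$.
- If $\tau=1$, the identity $\beta Q=1+\beta^2/2$ gives $F_a(t,x+Q\log r)=rF_a(rt,x)$. For $g'=g\circ\varphi+Q\log r$ and small $w$, it follows that $\rho_{A,w}[g']=r\,\rho_{A,rw}[g]\circ\varphi$. This is Axiom IV, since $h\circ\varphi+Q\log r$ is admissible whenever $h$ is.

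The displayed inequalities in Theorem 1.2 follow from (2.2).

*Step 2. Property (a).* Adding a continuous function to the field changes the metric locally by a bounded factor. So it suffices to check (a) and (b) for $h=\Phi$. Every horizontal segment in $U$ has $D_\Phi$-length at most $\liminf_n\Gamma_{A_n}(1)$. This is a.s. finite by Proposition 3.1 and Fatou's lemma. Property (a) follows by stationarity.

*Step 3. Property (b).* Fix $\delta>0$ and $M\ge M_\delta$, and let $s=M^{-25}$. For small $r$, put
$$R=r/s,\qquad b=\Phi_{R,1}(0),\qquad\lambda=R^{\beta^2/2}e^{\beta b},\qquad a=A_n+Q\log R+\tau b .$$
Recall that $b$ is independent of the densities $\rho^R$. If $r$ is small, and $n$ is large depending on $r$, then each of the following has probability at least $1-2\delta$. The constants do not depend on $M$.

- On $[-R,R]^2$, the density $\rho_{A_n}$ is within a factor $C_\delta$ of $\lambda\rho^R_a$. This follows from (2.3), (2.4) and (G1).
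- Every path from $0$ to $ir$ has $\rho^R_a$-cost at least $c_\delta R$. This follows from Proposition 5.1, since $a_M\le a\le A_n-a_M$ with probability at least $1-\delta$.
- The segment $[0,r]$ has $\rho^R_a$-cost at most $Cr/\delta$. This follows from Lemma 2.2.

So with probability at least $1-6\delta$, we have $d^{A_n}_{\Phi,S_m}(0,r)\le C'_\delta\,s\,d^{A_n}_{\Phi,S_m}(0,ir)$ for every $m$. Letting $n\to\infty$ and then $m\to\infty$ gives the same bound for $D_\Phi$. Since $s$ can be taken arbitrarily small for fixed $\delta$, property (b) follows. ∎

## 7. Weyl scaling implies locality

*Proof of Theorem 1.4.* Axiom III with $f=0$ is Axiom I.

For Axiom II, let $V$ be a bounded open set with smooth boundary and $\overline V\subseteq O$. Such sets exhaust $O$, so it suffices to show that $D_h(\cdot,\cdot;V)$ is a.s. determined by $h|_O$. Write $h=\tilde h+f$, where $f$ is continuous and $\tilde h$ is a GFF with average zero on some circle in $V$.

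For a continuous function $g$, let $\mathcal Pg$ be the continuous function which equals $g$ on $\overline V$ and is bounded and harmonic elsewhere. For admissible fields, define $\mathcal P$ as the limit in probability after mollification. Then $\mathcal Ph=\mathcal P\tilde h+\mathcal Pf$, and this is determined by $h|_O$. By the Markov property of the GFF, $\tilde h=\mathcal P\tilde h+h^\circ$, where $h^\circ$ is a zero-boundary GFF on $\mathbf C\setminus\overline V$ independent of $\mathcal P\tilde h$.

By Axiom III, $D_{\tilde h}(\cdot,\cdot;V)$ is unchanged when a function in $C_c^\infty(\mathbf C\setminus\overline V)$ is added to $h^\circ$. These functions are dense in the Cameron–Martin space of $h^\circ$. A measurable function which is a.s. invariant under a dense subspace of Cameron–Martin shifts is a.s. constant [Bog98, Section 2.5]. So $D_{\tilde h}(\cdot,\cdot;V)$ is determined by $\mathcal P\tilde h$.

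Let $\hat h$ be a copy of $h^\circ$, independent of everything else. Then $\mathcal P\tilde h+\hat h$ is a GFF, and a.s.
$$D_{\tilde h}(\cdot,\cdot;V)=D_{\mathcal P\tilde h+\hat h}(\cdot,\cdot;V).$$
Apply Axiom III on the left with $f$ and on the right with $\mathcal Pf$. These two functions agree on $V$, so a.s.
$$D_h(\cdot,\cdot;V)=D_{\mathcal Ph+\hat h}(\cdot,\cdot;V).$$
The right side is determined by $(h|_O,\hat h)$, the left side is determined by $h$, and $\hat h$ is independent of $h$. Hence both sides are determined by $h|_O$. ∎
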